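\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Optimal error estimates and multipole interactions in nematic liquid crystal suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the least energy of an $\Sp$-valued map outside $N$ particles of size $\rho$ in $\R^3$, with arbitrary anchoring. Bronsard, Lamy, Stantejsky and Venkatraman showed that the particles interact through a Coulomb potential of order $\rho$, up to an error $o(\rho)$, and asked for the next term when that potential vanishes. We prove that for almost every far-field direction the error is $\OO(\rho^2)$, with optimal dependence on $N$, and we compute the coefficient of $\rho^2$. For exceptional directions no rate holds, but a corrected Coulomb formula has the same accuracy for every direction. For spherical particles, and for particles in a stable orientation, we prove the dipole--dipole law at order $\rho^3$, without assuming uniqueness or nondegeneracy of minimizers. For nondegenerate particles we justify the electrostatic analogy at every multipole order. This gives in particular the quadrupolar law for weakly anchored spheres, at order $\rho^5$ with an error $\OO(\rho^7)$.
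\end{abstract}

\section{Introduction}

Small particles suspended in a nematic liquid crystal interact through the elastic distortion which they create. Physicists compute this interaction by replacing each particle with an electrostatic multipole: a charge if the particle exerts a torque on the nematic \cite{BdG}, and otherwise a dipole or a quadrupole \cite{RNRP,RT,LPCS}. The case of charges was justified by Bronsard, Lamy, Stantejsky and Venkatraman \cite{BLSV}. In this article we determine the size of the error in their theorem, and we justify the analogy for higher multipoles.

The model is that of \cite{BLSV}. We are given distinct centers $x_1,\ldots,x_N\in\R^3$, $N\geq2$, smooth open sets $\hat\omega_j\subset B_1$, and anchoring energies
\begin{align*}
\widehat F_j\colon H^{1/2}(\partial\hat\omega_j;\Sp)\to[0,\infty],
\end{align*}
which are weakly lower semicontinuous and not identically infinite. The liquid crystal fills $\Omega_\rho=\R^3\setminus\bigcup_j(x_j+\rho\hat\omega_j)$, and a director field $n\colon\Omega_\rho\to\Sp$ has energy
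\begin{align*}
E_\rho(n)=\frac1\rho\int_{\Omega_\rho}|\nabla n|^2\,dx+\sum_{j=1}^N\widehat F_j\big(n(x_j+\rho\,\cdot)_{\lfloor\partial\hat\omega_j}\big).
\end{align*}
We say that a map $n$ has \emph{far field} $a$ if $\int|n-a|^2/(1+|x|^2)\,dx<\infty$. We fix $n_\infty\in\Sp$ and write $\min E_\rho$ for the minimum among maps with far field $n_\infty$.

The energy of an isolated particle is
\begin{align*}
\widehat E_j(m)=\int_{\R^3\setminus\hat\omega_j}|\nabla m|^2\,dx+\widehat F_j(m_{\lfloor\partial\hat\omega_j}).
\end{align*}
Let $\mu_j(a)$ be its minimum among $\Sp$-valued maps with far field $a\in\Sp$, and $\M_j(a)$ the set of minimizers. All these minima are attained, see \cite[\S~1.2]{ABLV}. We set
\begin{align*}
E_0=\sum_j\mu_j(n_\infty),\qquad \M=\M_1(n_\infty)\times\cdots\times\M_N(n_\infty).
\end{align*}
Denote by $\Pi_a$ the orthogonal projection onto $a^\perp$, and let $\Pi=\Pi_{n_\infty}$. By \cite{ABLV}, every $m\in\M_j(a)$ satisfies
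\begin{align*}
\Pi_a m(x)=\frac{v(m)}{|x|}+\frac{p(m)x}{|x|^3}+o\Big(\frac1{|x|^2}\Big)\qquad\text{as }|x|\to\infty,
\end{align*}
for a vector $v(m)\in a^\perp$, the torque, and a linear map $p(m)\colon\R^3\to a^\perp$, the dipole. Let $d_{ij}=|x_i-x_j|$ and $e_{ij}=(x_i-x_j)/d_{ij}$. To a family $\mm=(m_1,\ldots,m_N)$ we associate the interaction energies
\begin{align*}
W_1(\mm)&=-4\pi\sum_{i\neq j}\frac{\langle v(m_i),v(m_j)\rangle}{d_{ij}},\\
W_2(\mm)&=-8\pi\sum_{i\neq j}\frac{\langle v(m_i),p(m_j)e_{ij}\rangle}{d_{ij}^2},\\
W_3(\mm)&=-4\pi\sum_{i\neq j}\frac{\langle p(m_i),p(m_j)\rangle-3\langle p(m_i)e_{ij},p(m_j)e_{ij}\rangle}{d_{ij}^3},
\end{align*}
where the sums run over ordered pairs. The main theorem of \cite{BLSV} states that, for fixed particles and centers,
\begin{align}\label{eq:BLSV}
\min E_\rho=E_0+\rho\min_{\M}W_1+o(\rho)\qquad\text{as }\rho\to0.
\end{align}
The upper bound is proved there with an error $\OO(\rho^{4/3})$, and the lower bound without a rate.

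Our first result is a quantitative version of \eqref{eq:BLSV}, valid for any number of particles. The small parameter is
\begin{align*}
\e=\rho\,\max_j\sum_{i\neq j}\frac1{d_{ij}}.
\end{align*}

\begin{thm}\label{t:coulomb}
Let $M\geq1$, and assume $\mu_j\leq M$ on $\Sp$ for all $j$. There are constants $\e_0,K,C>0$, depending only on $M$, such that the following holds if $\e\leq\e_0$.

\emph{(i)} For every $n_\infty\in\Sp$ we have $|\min E_\rho-\mathcal C_\rho|\leq CN\e^2$, where
\begin{align*}
\mathcal C_\rho=\min\Big\{\sum_j\big(\mu_j(a_j)+8\pi\langle v(m_j),a_j-n_\infty\rangle\big)+\rho W_1(\mm)\Big\}
\end{align*}
and the minimum is over $a_j\in\Sp$ with $|a_j-n_\infty|\leq K\e$ and $m_j\in\M_j(a_j)$.

\emph{(ii)} Assume that there are $v_j\in n_\infty^\perp$ and $\Lambda\geq0$ such that, for all $j$,
\begin{align}\label{eq:support}
\mu_j(a)\geq\mu_j(n_\infty)-8\pi\langle v_j,a-n_\infty\rangle-\Lambda|a-n_\infty|^2\qquad\forall a\in\Sp.
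\end{align}
Then $v(m)=v_j$ for all $m\in\M_j(n_\infty)$, and
\begin{align}\label{eq:coulomb}
\Big|\min E_\rho-E_0+4\pi\rho\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{d_{ij}}\Big|\leq C(M,\Lambda)\,N\e^2.
\end{align}
If the particles $(\hat\omega_j,\widehat F_j)$ are taken from a fixed finite list, then for almost every $n_\infty$ assumption \eqref{eq:support} holds with a constant $\Lambda$ independent of $N$.
\end{thm}

For particles evenly spread in a unit cube, $\e$ is comparable to $N\rho$. The Coulomb term is $\OO(N\e)$, and the theorem applies until $N\rho$ reaches a small constant. In part (i), each particle is allowed to respond to the slightly tilted alignment $a_j$ produced by the others.

In the remaining statements the particles and their centers are fixed, and $\rho\to0$. We first identify the term of order $\rho^2$.

\begin{thm}\label{t:second}
There is a null set in $\Sp$, independent of the centers, such that for $n_\infty$ outside this set each $\mu_j$ has a second order Taylor expansion at $n_\infty$ and
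\begin{align*}
\min E_\rho&=E_0-4\pi\rho\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{d_{ij}}\\
&\quad+\rho^2\Big(\frac12\sum_j\nabla^2\mu_j(n_\infty)[b_j,b_j]+\min_\M W_2\Big)+o(\rho^2),
\end{align*}
where $v_j=-\nabla\mu_j(n_\infty)/(8\pi)$ and $b_j=\sum_{i\neq j}v_i/d_{ij}$.
\end{thm}

The Hessian of $\mu_j$ acts as a polarizability. It produces three-body interactions, which a superposition of fixed multipoles does not see.

Spheres, and particles in a stable orientation, exert no torque \cite{ABLV}, so for them \eqref{eq:BLSV} contains no interaction. Finding the next term in that case is posed as a problem in \cite{BLSV}. The following theorem solves it.

\begin{thm}\label{t:dipole}
Assume that, for all $j$,
\begin{align}\label{eq:equil}
\mu_j(a)\geq\mu_j(n_\infty)-o\big(|a-n_\infty|^{3/2}\big)\qquad\text{as }a\to n_\infty.
\end{align}
Then
\begin{align*}
\min E_\rho=E_0+\rho^3\min_\M W_3+o(\rho^3).
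\end{align*}
\end{thm}

Condition \eqref{eq:equil} holds if $n_\infty$ is a local minimizer of $\mu_j$. It holds for every $n_\infty$ if the particle is \emph{spherical}, meaning that $R\hat\omega_j=\hat\omega_j$ and $\widehat F_j(Rn\circ R^{-1})=\widehat F_j(n)$ for all $R\in SO(3)$, because $\mu_j$ is then constant. This includes balls with strong radial anchoring, around which minimizers are singular. For axisymmetric dipoles $p(m_j)=c_j\Pi$, and with $\cos\theta_{ij}=\langle e_{ij},n_\infty\rangle$, one finds $W_3=4\pi\sum_{i\neq j}c_ic_j(1-3\cos^2\theta_{ij})/d_{ij}^3$, which is the law predicted in \cite{LPCS}.

To go further an assumption is needed. We call the particle $j$ \emph{nondegenerate} if there is $c>0$ such that every $m$ with far field $n_\infty$ and $\widehat E_j(m)\leq\mu_j(n_\infty)+c$ satisfies
\begin{align}\label{eq:nondeg}
\widehat E_j(m)-\mu_j(n_\infty)\geq c\int_{|x|>1}\frac{|m-m^*|^2}{|x|^2}\,dx\quad\text{for some }m^*\in\M_j(n_\infty).
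\end{align}
If a minimizer satisfies $m_j-n_\infty=\OO(|x|^{-\ell-1})$ for an integer $\ell\geq1$, we will see that
\begin{align}\label{eq:P}
\Pi m_j=P_j(\nabla)\frac1{|x|}+\OO(|x|^{-\ell-3}),
\end{align}
where $P_j$ is an $n_\infty^\perp$-valued harmonic polynomial with terms of degrees $\ell$ and $\ell+1$ only. The interaction energy of these multipoles is
\begin{align*}
\mathcal W_\rho(\mm)=-4\pi\rho\sum_{i\neq j}\Big(\big\langle P_i(-\rho\nabla),P_j(\rho\nabla)\big\rangle\frac1{|x|}\Big)(x_i-x_j)=\OO(\rho^{2\ell+1}).
\end{align*}

\begin{thm}\label{t:multi}
Let $\ell\geq1$. Assume that all particles are nondegenerate, and that $m-n_\infty=\OO(|x|^{-\ell-1})$ for all $j$ and all $m\in\M_j(n_\infty)$. Then
\begin{align*}
\min E_\rho=E_0+\inf_\M\mathcal W_\rho+\OO(\rho^{2\ell+2}).
\end{align*}
If the particles are also spherical, the error is $\OO(\rho^{2\ell+3})$.
\end{thm}

For spheres and $\ell=1$ this captures the dipole--quadrupole term of order $\rho^4$. For weak anchoring of Rapini--Papoular type we can check the assumptions with $\ell=2$, and we obtain the law predicted in \cite{RNRP,RT}.

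\begin{cor}\label{c:quad}
Let $\hat\omega_j=B_1$ and $\widehat F_j(n)=\int_{\partial B_1}(|\gamma_j|+\gamma_j\langle n,x\rangle^2)\,d\mathcal H^2$, with $|\gamma_j|$ smaller than an absolute constant. There are numbers $q_j=-\gamma_j/3+\OO(\gamma_j^2)$, depending only on $\gamma_j$, such that
\begin{align*}
\min E_\rho=E_0+\frac{4\pi}9\rho^5\sum_{i\neq j}q_iq_j\frac{9-90\cos^2\theta_{ij}+105\cos^4\theta_{ij}}{d_{ij}^5}+\OO(\rho^7).
\end{align*}
\end{cor}

Our last result concerns optimality.

\begin{prop}\label{p:sharp}
\emph{(a)} For every $N\geq2$, the order $N\e^2$ of the error in \eqref{eq:coulomb} is attained as $\rho\to0$, with a constant independent of $N$.

Let now $N=2$, $x_1-x_2=2e_1$, $n_\infty=e_3$, and let $\varpi(\rho)>0$ tend to zero as $\rho\to0$. For each of the following statements there is a pair of identical particles, with $\M_j(n_\infty)$ reduced to the constant map, which satisfies it for all small $\rho$.
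\begin{itemize}
\item[\emph{(b)}] $\widehat F_j(n)=\int_{\partial B_1}g(n)\,d\mathcal H^2$ with $g$ smooth, and $\min E_\rho\leq E_0-\rho\,\varpi(\rho)$.
\item[\emph{(c)}] $\mu_j(a)\geq\mu_j(n_\infty)-C|a-n_\infty|^{3/2}$, and $\min E_\rho\leq E_0-c\rho^3$ with $c>0$.
\item[\emph{(d)}] The particles are spherical, and $\min E_\rho\leq E_0-\rho^3\varpi(\rho)$.
\end{itemize}
\end{prop}

In (b)--(d) all multipoles vanish. Thus no rate holds in \eqref{eq:BLSV} for all $n_\infty$, the $o$ in \eqref{eq:equil} cannot be replaced by $\OO$, the remainder in Theorem~\ref{t:dipole} cannot be improved, and nondegeneracy cannot be dropped from Theorem~\ref{t:multi}.

\subsubsection*{Ideas of proof}

We keep an idea from the lower bound of \cite{BLSV}: cut a minimizer around each particle, and extend it to a competitor for the single-particle problem. In \cite{BLSV} the cut is made at an intermediate scale and the extension is linear. We cut at a fixed multiple of the particle size, and extend by an exact harmonic map whose far field is a free parameter.

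These extensions are then superposed in a chart of the sphere. The resulting map is almost harmonic and its energy can be computed accurately. By a Hardy inequality with $N$ poles, it also almost minimizes the energy for its own boundary values. The upper and lower bounds therefore come from one computation, and no asymptotic analysis of the $N$-particle minimizer is required. When $N$ is large there may be particles around which the cut is impossible. We discard them, and the same Hardy inequality pays for the energy lost.

What remains is a perturbation of the $N$ single-particle problems. Its effect depends on how much the torque of a map can differ from that of a minimizer, given its excess energy. Each of the assumptions \eqref{eq:support}, \eqref{eq:equil} and \eqref{eq:nondeg} provides such a bound.

\subsubsection*{Related works}

Besides \cite{BLSV}, the closest work is that of Alama, Bronsard, Lamy and Venkatraman \cite{ABLV}. They proved the far-field expansion of single-particle minimizers, the semiconcavity of $\mu_j$, and the relation $\nabla\mu_j=-8\pi v$. We need versions of these facts for maps which are not minimizers, and we include their proofs. The dipolar and quadrupolar potentials were derived formally in \cite{RNRP,RT,LPCS}. Our superposition is a nonlinear version of the classical method of reflections; see \cite{HV} for linear equations with many holes. Nematics containing many particles have also been studied through homogenization \cite{CDGP,CZ}, where the aim is an effective bulk energy.

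\subsubsection*{Further directions}

We do not know whether a ball with strong radial anchoring is nondegenerate, and we do not compute its dipole. The anchoring in Proposition~\ref{p:sharp}(d) is nonlocal, so a rate in Theorem~\ref{t:dipole} remains possible for specific local anchorings. When $\e$ is of order one, screening should replace the Coulomb description by the continuum model of \cite{BdG}, which we do not address.

\subsubsection*{Plan of the article}

The superposition estimate and the facts needed about one particle are in \S~\ref{s:prelude}. We deduce the upper bound in \S~\ref{s:up}, and the lower bound and Theorem~\ref{t:coulomb} in \S~\ref{s:low}. Theorems~\ref{t:second}--\ref{t:multi} are proved in \S~\ref{s:higher}, and Corollary~\ref{c:quad} and Proposition~\ref{p:sharp} in \S~\ref{s:ex}. Two appendices contain linear estimates.

\subsubsection*{Notations}

Both $A\lesssim B$ and $A=\OO(B)$ stand for $|A|\leq CB$. In \S\S~\ref{s:prelude}--\ref{s:low} the constant $C$ is absolute unless stated otherwise. In particular it does not depend on the small absolute constants $\delta,\beta,\eta,\e_0$, which are chosen in this order. We fix a smooth function $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\lambda\geq1$ we set
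\begin{align*}
[u]_\lambda=\sup_{|x|\geq\lambda}\big(|x||u|+|x|^2|\nabla u|\big),\qquad\text{and}\qquad[u]_*=[u]_{1/(2\e)}.
\end{align*}

\section{Prelude: harmonic maps outside a union of balls}\label{s:prelude}

For $a\in\Sp$ we use the chart $\Psi_a(z)=z+\sqrt{1-|z|^2}\,a$, where $z\in a^\perp$ and $|z|\leq1/2$, and we write $\Psi=\Psi_{n_\infty}$. If $m=\Psi_a(z)$, then
\begin{align*}
|\nabla m|^2=L[z]:=|\nabla z|^2+Q[z],\qquad Q[z]=\frac{\sum_k\langle z,\partial_kz\rangle^2}{1-|z|^2}.
\end{align*}
The tension $\tau(m)=\Delta m+|\nabla m|^2m$ is tangent to $\Sp$ at $m$, hence controlled by its projection on $a^\perp$:
\begin{align}\label{eq:tension}
|\tau(m)|\leq2|\Pi_a\tau(m)|=2\big|\Delta z+\Gamma[z]\big|,\qquad\Gamma[z]:=L[z]z.
\end{align}
Denote by $Q'[z]\phi$ and $L'[z]\phi$ the linearizations of $Q$ and $L$ at $z$. We have $|Q'[z]\phi|\lesssim|z||\nabla z|^2|\phi|+|z|^2|\nabla z||\nabla\phi|$. At a point where $|z|+|\phi|\leq\min(s,1/2)$ and $|\nabla z|+|\nabla\phi|\leq h$, Taylor's formula gives
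\begin{align}
|Q[z+\phi]-Q[z]-Q'[z]\phi|&\lesssim(h|\phi|+s|\nabla\phi|)^2,\label{eq:TQ}\\
|\Gamma[z+\phi]-\Gamma[z]|&\lesssim h\,(h|\phi|+s|\nabla\phi|).\label{eq:TG}
\end{align}

\subsection{One ball}

We call a map $m$ \emph{tame}, with far field $a$, if on $\{|x|\geq1\}$ it is an $\Sp$-valued harmonic map of class $C^1$ and $[m-a]_1\leq\delta$. The absolute constant $\delta\in(0,1/10)$ is taken small enough for the arguments of this section.

\begin{lem}\label{l:exp}
Let $m$ be tame with far field $a$. There are $v(m)\in a^\perp$ and a linear map $p(m)\colon\R^3\to a^\perp$, with $|v(m)|\leq\delta$ and $|p(m)|\lesssim1$, such that for $\lambda\geq1$
\begin{align}\label{eq:exp}
\Big[\Pi_am-\frac{v(m)}{|x|}-\frac{p(m)x}{|x|^3}\Big]_\lambda\lesssim\lambda^{-3/2},\qquad[\langle m,a\rangle-1]_\lambda\lesssim\lambda^{-1}.
\end{align}
If $m'$ is also tame with far field $a$, and $T=\|m-m'\|_{L^2(B_5\setminus B_1)}$, then for $\lambda\geq2$
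\begin{align}\label{eq:diff}
|v(m)-v(m')|\lesssim T,\qquad\Big[m-m'-\frac{v(m)-v(m')}{|x|}\Big]_\lambda\lesssim\frac T\lambda.
\end{align}
\end{lem}

\begin{proof}
The function $u=\Pi_am$ satisfies $|\Delta u|=|\nabla m|^2|u|\leq|x|^{-5}$, and we have $\langle m,a\rangle=\sqrt{1-|u|^2}$. So \eqref{eq:exp} follows from Lemma~\ref{l:multipole} with $k=1$.

By \eqref{eq:TG}, the difference $w=\Pi_a(m-m')$ satisfies
\begin{align*}
|\Delta w|\lesssim\delta^2\big(|x|^{-4}|w|+|x|^{-3}|\nabla w|\big).
\end{align*}
Interior elliptic estimates give $|w|+|\nabla w|\lesssim T$ for $2\leq|x|\leq4$. Using the barrier from Lemma~\ref{l:poisson} outside $B_2$, and interior gradient estimates outside $B_4$, we get $[w]_2\lesssim T+\delta^2[w]_2$. Hence $[w]_2\lesssim T$, and $|\Delta w|\lesssim T|x|^{-5}$ outside $B_2$. Lemma~\ref{l:multipole}, applied to $w(2\,\cdot)$ with $k=1$, gives \eqref{eq:diff} for the components orthogonal to $a$. The component along $a$ satisfies $[\langle m-m',a\rangle]_\lambda\lesssim[w]_\lambda/\lambda$.
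\end{proof}

The next identity is a standard consequence of the constraint $|n|=1$.

\begin{lem}\label{l:identity}
Let $D$ be the complement of finitely many disjoint closed balls. Let $m\in C^1(\overline D;\Sp)$ have far field $a$ and satisfy $|\nabla m|^2+|\Delta m|\leq C_m(1+|x|)^{-4}$. Let $n\colon D\to\Sp$ have finite energy, far field $b$, and the same trace as $m$. Then $w=n-m$ satisfies
\begin{align*}
\int_D\big(|\nabla n|^2-|\nabla m|^2\big)\,dx=\int_D\big(|\nabla w|^2-|\nabla m|^2|w|^2-2\langle\tau(m),w\rangle\big)\,dx+X,
\end{align*}
where $X=0$ if $a=b$, and $X=-8\pi\langle v(m),b-a\rangle$ if $m$ is tame.
\end{lem}

\begin{proof}
Integrate $2\langle\nabla m,\nabla w\rangle$ by parts on $D\cap B_R$ and use $2\langle m,w\rangle=-|w|^2$. The boundary term is $2\int_{\partial B_R}\langle\partial_rm,w\rangle$. It tends to $X$ along a sequence $R\to\infty$ for which the mean of $|w-(b-a)|$ on $\partial B_R$ tends to zero.
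\end{proof}

\begin{lem}\label{l:ext}
There is an absolute constant $c_0>0$ with the following property. If $g\colon\partial B_1\to\Sp$ and $a\in\Sp$ satisfy $\|g-a\|_{C^2}\leq c_0\delta$, there is a tame map $m_{g,a}$ with trace $g$ and far field $a$. It is the only minimizer of the Dirichlet energy outside $B_1$ with these data. If also $\|g-b\|_{C^2}\leq c_0\delta$, then $|m_{g,a}-m_{g,b}|\lesssim|a-b|$.
\end{lem}

\begin{proof}
Send $u$ to the decaying solution $\tilde u$ of $-\Delta\tilde u=\Gamma[u]$ with trace $\Pi_ag$. By Lemma~\ref{l:poisson} and \eqref{eq:TG}, this is a contraction of the set of $a^\perp$-valued $C^1$ maps with $[u]_1\leq\delta/2$. Its fixed point $u$ depends in a Lipschitz way on $g\in C^2$, and $m_{g,a}=\Psi_a(u)$ is tame by \eqref{eq:tension}. Minimality and uniqueness follow from Lemma~\ref{l:identity} and Hardy's inequality, since $|\nabla m_{g,a}|\leq\delta/|x|$. For the last claim, pick a rotation $R$ with $Ra=b$ and $|R-I|\lesssim|a-b|$, and note that $m_{g,b}=R\,m_{R^{-1}g,a}$.
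\end{proof}

\subsection{Several balls}\label{ss:several}

Consider points $y_1,\ldots,y_N$ such that
\begin{align}\label{eq:dilute}
\sum_{i\neq j}\frac1{|y_i-y_j|}\leq\e\leq\delta\qquad\text{for each }j,
\end{align}
and let $D=\R^3\setminus\bigcup_j\overline B_1(y_j)$. Let $V_j$ be the Voronoi cell of $y_j$, and $r_j(x)=1+|x-y_j|$. We define three functions almost everywhere in $\R^3$ by
\begin{align*}
r=r_j,\qquad G=\sum_{i\neq j}r_i^{-2},\qquad H=r^{-2}+G=\sum_ir_i^{-2}\qquad\text{in }V_j.
\end{align*}
For $x\in V_j$ and $i\neq j$ we have $r_i\geq r$ and $|x-y_i|\geq|y_i-y_j|/2\geq1/(2\e)$. Therefore
\begin{align}\label{eq:G}
\sum_{i\neq j}r_i^{-1}\leq2\e,\qquad G\leq\min(4\e^2,2\e/r)\qquad\text{in }V_j.
\end{align}
We show in Appendix~\ref{a:weights} that
\begin{align}\label{eq:weights}
\int_{\R^3}GH\,dx\lesssim N\e,\qquad\int_{\R^3}H^2|w|^2\,dx\lesssim\int_{\R^3}|\nabla w|^2\,dx,
\end{align}
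for all $w$ with finite energy and far field $0$.

Let $\Sigma_{ij}$ be the bisector plane of $y_i$ and $y_j$, with unit normal $\nu$ pointing towards $y_j$. Interactions will be expressed through the bilinear form
\begin{align*}
I_{ij}(u,u')=\int_{\Sigma_{ij}}\Big(&\langle u(x-y_i),\partial_\nu u'(x-y_j)\rangle\\
&-\langle u'(x-y_j),\partial_\nu u(x-y_i)\rangle\Big)\,d\mathcal H^2(x).
\end{align*}
It satisfies $I_{ij}(u,u')=I_{ji}(u',u)$ and
\begin{align}\label{eq:Ibound}
|I_{ij}(u,u')|\lesssim\frac{[u]_*[u']_*}{|y_i-y_j|}.
\end{align}
For $y$ near $y_i$ and $y'$ near $y_j$, Green's formula shows that the same flux integral, formed with $|x-y|^{-1}$ and $|x-y'|^{-1}$, equals $4\pi/|y-y'|$. Differentiating in $y$ and $y'$ we obtain, for vector-valued polynomials $P$ and $P'$,
\begin{align}\label{eq:Imulti}
I_{ij}\Big(P(\nabla)\frac1{|x|},P'(\nabla)\frac1{|x|}\Big)=4\pi\Big(\big\langle P(-\nabla),P'(\nabla)\big\rangle\frac1{|x|}\Big)(y_i-y_j).
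\end{align}

Given tame maps $m_j$ with far fields $a_j$ such that $|a_j-n_\infty|\leq\e$, we set
\begin{align}\label{eq:data}
\begin{aligned}
\alpha_j&=\Pi a_j,&\kappa&=\max_j\max\big([u_j]_*,\,|a_j-n_\infty|/\e\big),\\
u_j&=\Pi(m_j-a_j),\quad&\sigma&=\max_j\Big|\alpha_j-\sum_{i\neq j}u_i(y_j-y_i)\Big|,
\end{aligned}
\end{align}
and $\mathcal R=N(\sigma^2+\kappa^2\e^3)$. Note that $\kappa\leq1$ and $\sigma\leq2\kappa\e$, so that $\mathcal R\lesssim N\e^2$. The remainder $\mathcal R$ is smaller if the maps decay fast, or if each $a_j$ matches the field created at $y_j$ by the other maps.

\begin{prop}\label{p:glue}
In this setting there is a map $\tilde n\colon D\to\Sp$, equal to $m_j(\cdot-y_j)$ on $\partial B_1(y_j)$, such that $|\tilde n-n_\infty|\lesssim\sum_jr_j^{-1}$ and
\begin{align}\label{eq:glue1}
\int_D|\nabla\tilde n|^2\,dx&=\sum_j\Big(\int_{|x|>1}|\nabla m_j|^2\,dx+8\pi\langle v(m_j),\alpha_j\rangle\Big)\nonumber\\
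&\quad-\sum_{i\neq j}I_{ij}(u_i,u_j)+\OO(\mathcal R).
\end{align}
Every $n\colon D\to\Sp$ with the same trace and with far field $n_\infty$ satisfies
\begin{align}\label{eq:glue2}
\int_D|\nabla n|^2\,dx\geq\int_D|\nabla\tilde n|^2\,dx+\frac12\int_D|\nabla(n-\tilde n)|^2\,dx-C\mathcal R.
\end{align}
\end{prop}

\begin{proof}
Extend $u_j$ to $B_1$ as a $1$-homogeneous function. In this proof we write $u_j$ and $m_j$ for the translates $u_j(\cdot-y_j)$ and $m_j(\cdot-y_j)$. Then $r_j|u_j|+r_j^2|\nabla u_j|$ is $\OO(\delta)$ in $\R^3$, and $\OO(\kappa)$ outside $V_j$. Define
\begin{align*}
&z_j=\alpha_j+u_j,\qquad h_j=\sum_{i\neq j}u_i,\qquad\psi_j=\chi(|x-y_j|)(\alpha_j-h_j),\\
&\phi_j=h_j-\alpha_j+\psi_j,\qquad U=\sum_j(u_j+\psi_j),\qquad\tilde n=\Psi(U).
\end{align*}
We have $m_j=\Psi(z_j)$ outside $B_1(y_j)$, $\phi_j=0$ in $B_1(y_j)$, and $U=z_j+\phi_j$ in $V_j$. Moreover $|U|\lesssim\delta\sum_jr_j^{-1}\lesssim\delta$ and $|\nabla U|\lesssim\delta H$. So $\tilde n$ is well defined, and has the required trace and decay.

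\medskip
\noindent\textit{Step 1. Pointwise bounds.}
Set
\begin{align*}
\zeta=\sigma+\kappa\e\min(\e r,1),\qquad s=r^{-1}+\e,\qquad\Theta=\big(\zeta^2r^{-4}+\kappa^2\e^2GH\big)^{1/2}.
\end{align*}
All errors will be controlled by $\Theta$. Since $\int_{\R^3}\min(\e r_j,1)^2r_j^{-4}\,dx\lesssim\e$, the first estimate in \eqref{eq:weights} gives
\begin{align}\label{eq:Theta}
\int_{\R^3}\Theta^2\,dx\lesssim\mathcal R.
\end{align}
In $V_j$ we have $|h_j|\lesssim\kappa\e$ and $|\nabla h_j|\lesssim\kappa G\lesssim\kappa\e^2$, by \eqref{eq:G}. As $V_j$ is convex and $|h_j(y_j)-\alpha_j|\leq\sigma$, it follows that $|h_j-\alpha_j|\lesssim\zeta$. Hence
\begin{align*}
|\phi_j|\lesssim\zeta,\qquad|\nabla\phi_j|+|\nabla h_j|+|\nabla\psi_j|\lesssim\kappa G+\zeta\mathbf 1_{r\leq3}\lesssim\zeta/r\qquad\text{in }V_j.
\end{align*}
Using also $\zeta\lesssim\kappa\e$, we deduce that in $V_j$
\begin{align}\label{eq:near}
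|z_j|+|\phi_j|\lesssim s,\qquad|\nabla z_j|+|\nabla\phi_j|\lesssim H,\qquad H|\phi_j|+s|\nabla\phi_j|\lesssim\Theta.
\end{align}
For $i\neq j$ we have, still in $V_j$,
\begin{align}\label{eq:far}
\begin{aligned}
&|z_i|\lesssim\kappa\e,\qquad|\nabla z_i|\lesssim\kappa r_i^{-2},\qquad|\Delta u_i|=|\Gamma[z_i]|\lesssim\kappa^3\e r_i^{-4},\\
&|\phi_i|\lesssim s,\qquad|\nabla\phi_i|\lesssim H.
\end{aligned}
\end{align}

\medskip
\noindent\textit{Step 2. Expansion of the energy.}
By \eqref{eq:TQ} and \eqref{eq:near} we have $Q[U]=Q[z_j]+Q'[z_j]\phi_j+\OO(\Theta^2)$ in $V_j$. From \eqref{eq:G} we get $sG\leq2\e H$, so \eqref{eq:far} gives
\begin{align*}
\sum_{i\neq j}\big(|Q[z_i]|+|Q'[z_i]\phi_i|\big)\lesssim\kappa^2\big(\e^2G^2+\e sG^2+\e^2GH\big)\lesssim\Theta^2\quad\text{in }V_j.
\end{align*}
Thus $Q[U]=\sum_j(Q[z_j]+Q'[z_j]\phi_j)+\OO(\Theta^2)$ in all of $\R^3$. For the quadratic part of $L$, the $\psi_j$ have disjoint supports and $\nabla\psi_j=\nabla\phi_j-\nabla h_j$, so
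\begin{align*}
|\nabla U|^2&=\sum_j\big(|\nabla z_j|^2+2\langle\nabla z_j,\nabla\phi_j\rangle-\langle\nabla u_j,\nabla h_j\rangle\big)\\
&\quad+\sum_j\big(2\langle\nabla h_j,\nabla\psi_j\rangle+|\nabla\psi_j|^2\big).
\end{align*}
The last sum is $\OO(\zeta^2\mathbf 1_{r\leq3})=\OO(\Theta^2)$. We add the two expansions and integrate over $\R^3$. Since $U=z_j$ in $B_1(y_j)$, the result is
\begin{align}\label{eq:step2}
&\int_D|\nabla\tilde n|^2\,dx-\sum_j\int_{\R^3\setminus B_1(y_j)}|\nabla m_j|^2\,dx\nonumber\\
&=\sum_j\int_{\R^3}L'[z_j]\phi_j\,dx-\sum_{i\neq j}\int_{\R^3}\langle\nabla u_i,\nabla u_j\rangle\,dx+\OO(\mathcal R).
\end{align}

\medskip
\noindent\textit{Step 3. Proof of \eqref{eq:glue1}.}
Outside $B_1(y_j)$ we have $L'[z_j]\phi_j=2\langle\nabla m_j,\nabla\xi_j\rangle$, where $\xi_j=D\Psi(z_j)\phi_j$. This field is orthogonal to $m_j$, hence to $\Delta m_j$. It vanishes on $\partial B_1(y_j)$, and at infinity it tends to $-D\Psi(\alpha_j)\alpha_j$. An integration by parts, and then the relation $\langle v(m_j),a_j\rangle=0$, give
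\begin{align*}
\int_{\R^3}L'[z_j]\phi_j\,dx=8\pi\langle v(m_j),D\Psi(\alpha_j)\alpha_j\rangle=\frac{8\pi\langle v(m_j),\alpha_j\rangle}{1-|\alpha_j|^2}.
\end{align*}
This equals $8\pi\langle v(m_j),\alpha_j\rangle+\OO(\kappa^3\e^3)$.

Next let $\mathbb H_i\ni y_i$ and $\mathbb H_j\ni y_j$ be the half-spaces bounded by $\Sigma_{ij}$. Integrating by parts in each of them, we see that $\int\langle\nabla u_i,\nabla u_j\rangle$ is the sum of the flux $I_{ij}$ in \eqref{eq:glue1} and of
\begin{align*}
-\int_{\mathbb H_i}\langle u_i,\Delta u_j\rangle\,dx-\int_{\mathbb H_j}\langle u_j,\Delta u_i\rangle\,dx.
\end{align*}
By \eqref{eq:far}, the first integral is $\lesssim\kappa^3\e\int_{\mathbb H_i}r_i^{-1}r_j^{-4}\,dx\lesssim\kappa^3\e|y_i-y_j|^{-2}$, and likewise the second. Their sum over all pairs is $\OO(N\kappa^3\e^3)$. So \eqref{eq:step2} implies \eqref{eq:glue1}.

\medskip
\noindent\textit{Step 4. Proof of \eqref{eq:glue2}.}
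In $V_j\cap D$ we have
\begin{align*}
\Delta U+\Gamma[U]=\big(\Gamma[z_j+\phi_j]-\Gamma[z_j]\big)+\Delta\phi_j.
\end{align*}
The bracket is $\OO(H\Theta)$ by \eqref{eq:TG} and \eqref{eq:near}. By Step 1, $|\Delta\phi_j|\lesssim\kappa^3\e G^2+\zeta\mathbf 1_{r\leq3}\lesssim H\Theta$. Hence $|\tau(\tilde n)|\lesssim H\Theta$, by \eqref{eq:tension}. We may assume that $n$ has finite energy. Let $w=n-\tilde n$, extended by zero to $\R^3$. From \eqref{eq:weights} and \eqref{eq:Theta} we obtain
\begin{align*}
\int_D\big(|\nabla\tilde n|^2|w|^2+2|\tau(\tilde n)||w|\big)\,dx\lesssim\delta^2\|\nabla w\|_{L^2}^2+\mathcal R^{1/2}\|\nabla w\|_{L^2}.
\end{align*}
For $\delta$ small, Lemma~\ref{l:identity} and Young's inequality give \eqref{eq:glue2}.
\end{proof}

\subsection{The single-particle problem}\label{ss:single}

We use two classical results on maps $n\colon B_{2R}\subset\R^3\to\Sp$ which minimize the Dirichlet energy for their own boundary values. The first is the universal bound
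\begin{align}\label{eq:HKL}
\int_{B_R}|\nabla n|^2\,dx\lesssim R
\end{align}
of Hardt, Kinderlehrer and Lin \cite{HKL}, see also \cite[Theorem~3.3]{MMS}. The second is the regularity theorem of Schoen and Uhlenbeck \cite{SU}, in the form of \cite[\S~2.3]{Simon}. Given \eqref{eq:HKL}, it says that if $A=R^{-3}\int_{B_R}|n-a|^2\,dx$ is below an absolute threshold, then $n$ is smooth in $B_{R/4}$ and $R^{2k}|\nabla^k(n-a)|^2\leq C_kA$ there, for all $k\geq0$. Covering $\partial B_1$ by small balls, we find an absolute constant $\beta>0$ such that, for $n$ locally minimizing in $B_4\setminus\overline B_{1/4}$,
\begin{align}\label{eq:reg}
\int_{B_2\setminus B_{1/2}}|n-a|^2\,dx\leq\beta\quad\Longrightarrow\quad\|n-a\|_{C^2(\partial B_1)}\leq\frac{c_0\delta}2.
\end{align}

We now normalize the particles. Let $\eta\leq\min(\beta/16,1/10)$ be a small absolute constant, to be fixed in \S~\ref{s:low}, and let $K=M/\eta$, where $M\geq1$ bounds all $\mu_j$. Replace $\rho$ by $K\rho$, $\hat\omega_j$ by $\hat\omega_j/K$, and $\widehat F_j$ by $n\mapsto\widehat F_j(n(\cdot/K))/K$. This divides $E_\rho$, $\mu_j$ and every term of our expansions by $K$, multiplies $\e$ by $K$, and preserves the assumptions of the theorems. Until the end of \S~\ref{s:higher} we may therefore assume
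\begin{align}\label{eq:normal}
\hat\omega_j\subset B_\eta,\qquad\mu_j\leq\eta\ \text{ on }\Sp,\qquad\e\leq\e_0\leq\min(\delta,c_0\delta/2),
\end{align}
and prove Theorem~\ref{t:coulomb} with $K=1$.

We call $m\colon\R^3\setminus\hat\omega_j\to\Sp$ \emph{admissible} if it is tame and $\widehat E_j(m)<\infty$. For minimizers, the inequality in part (ii) below is due to \cite{ABLV}.

\begin{lem}\label{l:single}
\emph{(i)} Every $m\in\M_j(a)$ is admissible.

\emph{(ii)} If $m$ is admissible with far field $a$, then for all $b\in\Sp$
\begin{align}\label{eq:semi}
\mu_j(b)\leq\widehat E_j(m)-8\pi\langle v(m),b-a\rangle+C|b-a|^2.
\end{align}
In particular $\mu_j$ is Lipschitz and semiconcave.

\emph{(iii)} Let $m^k$ be admissible, with far fields $a^k\to a$ and $\widehat E_j(m^k)\to\mu_j(a)$. Along a subsequence, $v(m^k)\to v(m)$ and $p(m^k)\to p(m)$ for some $m\in\M_j(a)$.

\emph{(iv)} If \eqref{eq:support} holds and $m$ is admissible with far field $a$, then
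\begin{align*}
|v(m)-v_j|^2\leq C(\Lambda)\big(\widehat E_j(m)-\mu_j(a)+|a-n_\infty|^2\big).
\end{align*}
\end{lem}

\begin{proof}
(i) Hardy's inequality outside $B_{1/2}$ gives $\int_{B_2\setminus B_{1/2}}|m-a|^2\,dx\leq16\eta\leq\beta$. By \eqref{eq:reg} and Lemma~\ref{l:ext}, $m$ coincides outside $B_1$ with the tame extension of its trace.

(ii) Choose an antisymmetric matrix $A$ with $e^Aa=b$ and $|A|\lesssim|b-a|$. The map $n=e^{(1-\chi(|x|))A}m$ has far field $b$, equals $m$ in $B_1$, and satisfies $|\nabla(n-m)|\lesssim|b-a||x|^{-2}$. Lemma~\ref{l:identity} gives \eqref{eq:semi}.

(iii) Along a subsequence, $v(m^k)$ and $p(m^k)$ converge, and $m^k$ converges to a map $m$, weakly in $H^1$ on bounded sets. The uniform estimates \eqref{eq:exp} pass to the limit. They show that $m$ has far field $a$, and that its torque and dipole are the limits of those of $m^k$. By lower semicontinuity, $m\in\M_j(a)$.

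(iv) Here constants depend on $\Lambda$. Comparing \eqref{eq:support} with \eqref{eq:semi} for an element of $\M_j(n_\infty)$ shows that its torque is $v_j$, and that
\begin{align}\label{eq:twosided}
\mu_j(b)=\mu_j(n_\infty)-8\pi\langle v_j,b-n_\infty\rangle+\OO(|b-n_\infty|^2).
\end{align}
Let $T^2=\widehat E_j(m)-\mu_j(a)+|a-n_\infty|^2$. We may assume $0<T\leq1$. Using \eqref{eq:twosided} at $a$ and $b$ in \eqref{eq:semi}, we get
\begin{align*}
\langle v(m)-v_j,b-a\rangle\leq C(T^2+|b-a|^2).
\end{align*}
Take $b$ at geodesic distance $T$ from $a$, in the direction of $\Pi_a(v(m)-v_j)$. This gives $|\Pi_a(v(m)-v_j)|\lesssim T$. Finally $|\langle v(m)-v_j,a\rangle|=|\langle v_j,a-n_\infty\rangle|\leq T$.
\end{proof}

By (iii), the minima in Theorems~\ref{t:coulomb}--\ref{t:dipole} are attained.

\section{Upper bound}\label{s:up}

From now on we dilate space by $1/\rho$. The particles become $y_j+\hat\omega_j$, where the points $y_j=x_j/\rho$ satisfy \eqref{eq:dilute}, and the factor $1/\rho$ disappears from $E_\rho$.

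A \emph{configuration} is a family $\mm=(m_1,\ldots,m_N)$ of admissible maps whose far fields satisfy $|a_j-n_\infty|\leq\e$. With the notations \eqref{eq:data}, we associate to it the remainder $\mathcal R(\mm)$ and the energies
\begin{align*}
\mathcal E(\mm)&=\sum_j\big(\widehat E_j(m_j)+8\pi\langle v(m_j),\alpha_j\rangle\big)-\sum_{i\neq j}I_{ij}(u_i,u_j),\\
\mathcal F(\mm)&=\sum_j\big(\widehat E_j(m_j)+8\pi\langle v(m_j),a_j-n_\infty\rangle\big)+\rho W_1(\mm).
\end{align*}
Thus $\mathcal C_\rho$ is the minimum of $\mathcal F$ over the configurations with $m_j\in\M_j(a_j)$ for all $j$.

\begin{prop}\label{p:up}
Every configuration satisfies
\begin{align}
&\min E_\rho\leq\mathcal E(\mm)+C\mathcal R(\mm),\label{eq:up}\\
&\mathcal E(\mm)=\mathcal F(\mm)+\OO(N\e^2).\label{eq:EF}
\end{align}
In particular, $\min E_\rho\leq\mathcal C_\rho+CN\e^2$.
\end{prop}

\begin{proof}
For \eqref{eq:up}, use the competitor equal to $m_j(\cdot-y_j)$ in $B_1(y_j)$ and to the map $\tilde n$ of Proposition~\ref{p:glue} in $D$. Next, $u_j=\Pi\,\Pi_{a_j}m_j+(\langle m_j,a_j\rangle-1)\alpha_j$, so \eqref{eq:exp} gives
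\begin{align}\label{eq:uj}
\Big[u_j-\frac{\Pi v(m_j)}{|x|}-\frac{\Pi p(m_j)x}{|x|^3}\Big]_*\lesssim\e^{3/2}.
\end{align}
The components of $v(m_j)$ and $p(m_j)$ along $n_\infty$ are $\OO(|a_j-n_\infty|)$. Hence \eqref{eq:Ibound} and \eqref{eq:Imulti} imply
\begin{align*}
I_{ij}(u_i,u_j)=\frac{4\pi\langle v(m_i),v(m_j)\rangle+\OO(\e)}{|y_i-y_j|}.
\end{align*}
Summing over pairs and using $\alpha_j=a_j-n_\infty+\OO(\e^2)$, we obtain \eqref{eq:EF}.
\end{proof}

\section{A matching lower bound}\label{s:low}

We now show that both upper bounds of Proposition~\ref{p:up} can be reversed.

\begin{prop}\label{p:low}
We have $\min E_\rho\geq\mathcal C_\rho-CN\e^2$. If $N\e^2$ is smaller than an absolute constant, then for every $\mathbf a=(a_j)\in(\Sp)^N$ with $|a_j-n_\infty|\leq\e$ there is a configuration $\mm^{\mathbf a}$, with far fields $a_j$, such that
\begin{align}\label{eq:low}
\min E_\rho\geq\mathcal E(\mm^{\mathbf a})-C\mathcal R(\mm^{\mathbf a}).
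\end{align}
These configurations satisfy $|m_j^{\mathbf a}-m_j^{\mathbf a'}|\lesssim|a_j-a_j'|$.
\end{prop}

Our first theorem follows quickly.

\begin{proof}[Proof of Theorem~\ref{t:coulomb}]
Part (i) is contained in Propositions~\ref{p:up} and~\ref{p:low}. Assume \eqref{eq:support}, and let constants depend on $\Lambda$. If $m_j\in\M_j(a_j)$ and $|a_j-n_\infty|\leq\e$, then $|v(m_j)-v_j|\lesssim|a_j-n_\infty|\leq\e$ by Lemma~\ref{l:single}(iv). Together with \eqref{eq:twosided}, this gives
\begin{align*}
\mathcal F(\mm)=E_0-4\pi\rho\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{d_{ij}}+\OO(N\e^2),
\end{align*}
and \eqref{eq:coulomb} follows from (i). By Alexandrov's theorem \cite[\S~6.4]{EG}, the semiconcave function $\mu_j$ has a second order Taylor expansion at almost every point. Since $\mu_j$ is bounded, \eqref{eq:support} holds at every such point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
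Let $n$ be a minimizer of $E_\rho$ and $A_j=B_2(y_j)\setminus B_{1/2}(y_j)$. We split the indices into
\begin{align*}
J=\Big\{j\colon\int_{A_j}|n-n_\infty|^2\,dx\leq\beta\Big\},\qquad S=\{1,\ldots,N\}\setminus J.
\end{align*}
For $j\in J$, the trace $g_j$ of $n(y_j+\cdot)$ on $\partial B_1$ satisfies $\|g_j-n_\infty\|_{C^2}\leq c_0\delta/2$, by \eqref{eq:reg}. We let $m_j$ be equal to $n(y_j+\cdot)$ in $B_1\setminus\hat\omega_j$ and to $m_{g_j,n_\infty}$ outside $B_1$. For $j\in S$ we pick any $m_j\in\M_j(n_\infty)$. This defines a configuration $\mm$.

\medskip
\noindent\textit{Step 1. Removing the particles in $S$.}
Let $j\in S$. By \eqref{eq:HKL} and a covering argument, the energy of $n$ in $B_{3\eta}(y_j)\setminus B_{2\eta}(y_j)$ is $\OO(\eta)$. So there is $t\in(2\eta,3\eta)$ with $\int_{\partial B_t(y_j)}|\nabla n|^2\,d\mathcal H^2\lesssim1$. Fill the whole ball $B_t(y_j)$ with the $0$-homogeneous extension of the trace of $n$, which has energy $\OO(\eta)$. Call $n'$ the map obtained by doing so for all $j\in S$.

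We apply Proposition~\ref{p:glue} to the points $(y_j)_{j\in J}$, the maps $\mm_J=(m_j)_{j\in J}$ and the competitor $n'$. If $J$ is empty, we take $\tilde n=n_\infty$. Since $\widehat F_j\geq0$, and since \eqref{eq:EF} also holds for subfamilies, we find
\begin{align}\label{eq:low1}
E_\rho(n)+C\eta|S|\geq\mathcal F(\mm_J)+\frac12\int_{\R^3}|\nabla w|^2\,dx-CN\e^2,
\end{align}
where $w=n'-\tilde n$ is extended by zero in the balls $B_1(y_j)$, $j\in J$.

\medskip
\noindent\textit{Step 2. Recovering their energy.}
For $j\in S$ we have $n'=n$ and $|\tilde n-n_\infty|\lesssim\e$ in $A_j$, by \eqref{eq:G}. Hence $\int_{A_j}|w|^2\,dx\geq\beta/4$ if $\e_0$ is small. The Hardy inequality in \eqref{eq:weights}, for the full family of $N$ points, gives
\begin{align*}
\frac12\int_{\R^3}|\nabla w|^2\,dx\geq2c\beta|S|,
\end{align*}
with $c>0$ absolute. Also $\mathcal F(\mm)\leq\mathcal F(\mm_J)+(\eta+8\pi\e)|S|$, by \eqref{eq:normal}. We fix $\eta$ and $\e_0$ so small, compared with $\beta$, that \eqref{eq:low1} implies
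\begin{align}\label{eq:low2}
\min E_\rho\geq\mathcal F(\mm)+c\beta|S|-CN\e^2.
\end{align}

\medskip
\noindent\textit{Step 3. Replacing each map by a minimizer.}
We modify $m_1,\ldots,m_N$ one after the other. At stage $j$ we set, for the current configuration,
\begin{align*}
f=\sum_{i\neq j}\frac{v(m_i)}{|y_i-y_j|},\qquad b=\Psi(\Pi f).
\end{align*}
Since $|f|\leq\delta\e$ and $|\langle f,n_\infty\rangle|\leq\e^2$, we have $|b-n_\infty|\leq\e$ and $f=b-n_\infty+\OO(\e^2)$. The terms of $\mathcal F$ which involve $m_j$ add up to
\begin{align*}
&\widehat E_j(m_j)+8\pi\langle v(m_j),a_j-n_\infty-f\rangle\\
&=\widehat E_j(m_j)-8\pi\langle v(m_j),b-a_j\rangle+\OO(\e^2).
\end{align*}
By \eqref{eq:semi} this is at least $\mu_j(b)-C\e^2$. If we replace $m_j$ by an element of $\M_j(b)$, and $a_j$ by $b$, it becomes $\mu_j(b)+\OO(\e^2)$. So the replacement increases $\mathcal F$ by at most $C\e^2$. After $N$ stages we reach a competitor for $\mathcal C_\rho$, and \eqref{eq:low2} gives
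\begin{align}\label{eq:low3}
\min E_\rho\geq\mathcal C_\rho+c\beta|S|-CN\e^2.
\end{align}

\medskip
\noindent\textit{Step 4. Proof of \eqref{eq:low}.}
By \eqref{eq:low3} and Proposition~\ref{p:up} we have $\beta|S|\lesssim N\e^2$. So $S$ is empty if $N\e^2$ is small. Let then $m_j^{\mathbf a}$ be equal to $n(y_j+\cdot)$ in $B_1\setminus\hat\omega_j$ and to $m_{g_j,a_j}$ outside $B_1$. Proposition~\ref{p:glue} gives \eqref{eq:low}, and Lemma~\ref{l:ext} gives the Lipschitz dependence on $\mathbf a$.
\end{proof}

\section{Higher-order terms}\label{s:higher}

In this section the particles, the centers and $n_\infty$ are fixed, and constants may depend on them. Thus $\e$ is a fixed multiple of $\rho$, and \eqref{eq:low} is available for small $\rho$. From \eqref{eq:uj}, \eqref{eq:Ibound}, and \eqref{eq:Imulti} with $P(\xi)=\Pi(v-p\xi)$, we obtain for every configuration
\begin{align}\label{eq:three}
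\mathcal E(\mm)&=\sum_j\big(\widehat E_j(m_j)+8\pi\langle v(m_j),\alpha_j\rangle\big)\nonumber\\
&\quad+\rho W_1(\mm)+\rho^2W_2(\mm)+\rho^3W_3(\mm)+\OO(\kappa\rho^{5/2}+\rho^4).
\end{align}
Here we have removed the projections $\Pi$ from the scalar products, at a cost $\OO(\kappa^2\rho^3)$. We measure the excess energy of a configuration by $t\geq0$, where
\begin{align*}
t^2=\sum_j\big(\widehat E_j(m_j)-\mu_j(a_j)\big).
\end{align*}

\subsection{The term of order $\rho^2$}

\begin{proof}[Proof of Theorem~\ref{t:second}]
\textit{Step 1. The null set.}
For each closed ball $\mathcal B$ of $3\times3$ matrices with rational center and radius, consider the set of $a\in\Sp$ such that $p(m)\in\mathcal B$ for some $m\in\M_j(a)$. By Lemma~\ref{l:single}(iii) these countably many sets are closed. Almost every $n_\infty$ is a Lebesgue density point of all those which contain it. By Alexandrov's theorem we may also assume that, for all $j$,
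\begin{align}\label{eq:taylor}
\mu_j(\Psi(\alpha))=\mu_j(n_\infty)-8\pi\langle v_j,\alpha\rangle+\frac12\nabla^2\mu_j(n_\infty)[\alpha,\alpha]+o(|\alpha|^2).
\end{align}
In particular \eqref{eq:support} holds, and $|\rho b_j|\leq\delta\e$.

\medskip
\noindent\textit{Step 2. Expansion of $\mathcal E$.}
Consider configurations with $\alpha_j=\rho b_j+o(\rho)$. By Lemma~\ref{l:single}(iv), $\xi_j=v(m_j)-v_j$ is $\OO(t+\rho)$. By \eqref{eq:uj} we have $\sigma=o(\rho)+\OO(\rho t)$, so $\mathcal R(\mm)=o(t^2+\rho^2)$. Moreover
\begin{align*}
W_1(\mm)=-4\pi\sum_j\langle v_j,b_j\rangle-8\pi\sum_j\langle\xi_j,b_j\rangle+\OO(t^2+\rho^2).
\end{align*}
We insert this and \eqref{eq:taylor} into \eqref{eq:three}. The terms linear in the $\xi_j$ add up to $8\pi\sum_j\langle\xi_j,\alpha_j-\rho b_j\rangle=o(t^2+\rho^2)$. Therefore
\begin{align}\label{eq:second}
\mathcal E(\mm)&=E_0-4\pi\rho\sum_j\langle v_j,b_j\rangle+t^2\nonumber\\
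&\quad+\rho^2\Big(\frac12\sum_j\nabla^2\mu_j(n_\infty)[b_j,b_j]+W_2(\mm)\Big)+o(t^2+\rho^2).
\end{align}

\medskip
\noindent\textit{Step 3. Conclusion.}
Let $\mm^*$ minimize $W_2$ on $\M$. A set which has $n_\infty$ as a density point lies at distance $o(\rho)$ from $\Psi(\rho b_j)$. Applying this with balls $\mathcal B$ shrinking to $p(m_j^*)$, and using a diagonal argument, we find $a_j$ and $m_j\in\M_j(a_j)$ such that $\alpha_j=\rho b_j+o(\rho)$ and $p(m_j)\to p(m_j^*)$. For this configuration $t=0$ and $W_2(\mm)\to W_2(\mm^*)$. The upper bound follows from \eqref{eq:up} and \eqref{eq:second}.

For the lower bound, take $\mm=\mm^{\mathbf a}$ with $a_j=\Psi(\rho b_j)$. Comparing \eqref{eq:low} and \eqref{eq:second} with the upper bound gives $t=\OO(\rho)$. Lemma~\ref{l:single}(iii) then implies $\liminf W_2(\mm)\geq\min_\M W_2$, and we conclude by \eqref{eq:low} and \eqref{eq:second}.
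\end{proof}

\subsection{Dipoles}

\begin{proof}[Proof of Theorem~\ref{t:dipole}]
We use configurations with $a_j=n_\infty$, and set $\bar v=\max_j|v(m_j)|$. Then $\kappa\lesssim\bar v+\rho$ and $\sigma\lesssim\kappa\rho$, so \eqref{eq:three} gives
\begin{align}\label{eq:dip}
\big|\mathcal E(\mm)-E_0-t^2-\rho^3W_3(\mm)\big|+\mathcal R(\mm)\lesssim\rho\bar v^2+\rho^2\bar v+\rho^{7/2}.
\end{align}
Apply \eqref{eq:semi} with $b$ at geodesic distance $s$ from $n_\infty$, in the direction of $v(m_j)$. By \eqref{eq:equil} we get
\begin{align}\label{eq:vbar}
\bar v\leq C\frac{t^2}s+o(s^{1/2})\qquad\text{as }s\to0,
\end{align}
uniformly in $\mm$. If $\mm\in\M$ then $t=0$, hence $\bar v=0$, and the upper bound follows from \eqref{eq:up} and \eqref{eq:dip}.

Now let $\mm=\mm^{\mathbf a}$. By \eqref{eq:low}, \eqref{eq:dip} and the upper bound, $t^2\lesssim\rho(\bar v+\rho)^2$. In particular $t\to0$. Fix $\lambda\geq1$ and choose $s=\lambda\rho(\bar v+\rho)$ in \eqref{eq:vbar}. This gives
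\begin{align*}
\bar v\leq\Big(\frac C\lambda+o(1)\Big)(\bar v+\rho)\qquad\text{as }\rho\to0.
\end{align*}
Since $\lambda$ is arbitrary, $\bar v=o(\rho)$, and the right-hand side of \eqref{eq:dip} is $o(\rho^3)$. Hence $\min E_\rho\geq E_0+\rho^3W_3(\mm)+o(\rho^3)$. Finally $\liminf W_3(\mm)\geq\min_\M W_3$, by Lemma~\ref{l:single}(iii).
\end{proof}

\subsection{Multipoles of any order}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
\textit{Step 1. Uniform expansion of minimizers.}
Let $\mm^*\in\M$ and $u=\Pi m_j^*$. The constants below are independent of $\mm^*$. Suppose that $[u]_\lambda\lesssim\lambda^{-k}$ for all $\lambda\geq1$, as is the case for $k=0$. Then $|\Delta u|\lesssim|x|^{-3k-5}$, and Lemma~\ref{l:multipole} applies with degree $k+1$. If $k<\ell$, the terms of degree at most $k$ vanish by assumption, so $[u]_\lambda\lesssim\lambda^{-k-1}$. By induction we reach $k=\ell$. Since $\ell\geq1$, Lemma~\ref{l:multipole} then applies with degree $\ell+2$. It gives \eqref{eq:P} in the form
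\begin{align}\label{eq:Punif}
\Big[\Pi m_j^*-P_j(\nabla)\frac1{|x|}\Big]_\lambda\lesssim\lambda^{-\ell-2},
\end{align}
and the coefficients of $P_j$ are bounded. The field created at $y_j$ by the other multipoles is
\begin{align*}
\alpha_j^*=\sum_{i\neq j}\Big(P_i(\nabla)\frac1{|x|}\Big)(y_j-y_i)=\OO(\rho^{\ell+1}).
\end{align*}

\medskip
\noindent\textit{Step 2. Configurations close to $\mm^*$.}
Let $\mm$ be a configuration with $|a_j-n_\infty|\lesssim\rho^{\ell+1}$, and set
\begin{align*}
T=\max_j\big(|a_j-n_\infty|+\|m_j-m_j^*\|_{L^2(B_5\setminus B_1)}\big),\qquad A=\max_j|\alpha_j-\alpha_j^*|.
\end{align*}
Choose rotations $R_j$ with $R_jn_\infty=a_j$ and $|R_j-I|\lesssim|a_j-n_\infty|$. The map $R_jm_j^*$ is tame, with far field $a_j$ and zero torque. We apply \eqref{eq:diff} to $m_j$ and $R_jm_j^*$. Since $[(R_j-I)(m_j^*-n_\infty)]_*\lesssim\rho T$, we obtain with \eqref{eq:Punif}
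\begin{align*}
|v(m_j)|\lesssim T,\qquad\Big[u_j-P_j(\nabla)\frac1{|x|}-\frac{\Pi v(m_j)}{|x|}\Big]_*\lesssim\rho T+\rho^{\ell+2}.
\end{align*}
Hence $\kappa\lesssim T+\rho^\ell$ and $\sigma\lesssim A+\rho T+\rho^{\ell+3}$. By \eqref{eq:Ibound} and \eqref{eq:Imulti},
\begin{align*}
\sum_{i\neq j}I_{ij}(u_i,u_j)&=-\mathcal W_\rho(\mm^*)+8\pi\sum_j\langle v(m_j),\alpha_j^*\rangle\\
&\quad+\OO(\rho T^2+\rho^{\ell+2}T+\rho^{2\ell+3}).
\end{align*}
As $\rho^{\ell+2}T\leq\rho T^2+\rho^{2\ell+3}$, we arrive at
\begin{align}\label{eq:multi}
&\Big|\mathcal E(\mm)-\sum_j\widehat E_j(m_j)-\mathcal W_\rho(\mm^*)\Big|+\mathcal R(\mm)\nonumber\\
&\lesssim AT+A^2+\rho T^2+\rho^{2\ell+3}.
\end{align}

\medskip
\noindent\textit{Step 3. General particles.}
Take $a_j=n_\infty$, so that $A\lesssim\rho^{\ell+1}$. With $\mm=\mm^*$, \eqref{eq:up} and \eqref{eq:multi} give $\min E_\rho\leq E_0+\mathcal W_\rho(\mm^*)+C\rho^{2\ell+2}$ for all $\mm^*\in\M$.

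Next let $\mm=\mm^{\mathbf a}$. By \eqref{eq:low}, \eqref{eq:three} and the upper bound, $t^2=\OO(\rho)$. So \eqref{eq:nondeg} provides $\mm^*\in\M$ with $T\lesssim t$. From \eqref{eq:low}, \eqref{eq:multi} and Young's inequality,
\begin{align*}
\min E_\rho\geq E_0+\mathcal W_\rho(\mm^*)+\frac{t^2}2-C\rho^{2\ell+2}.
\end{align*}
This proves the first claim. Comparing with the upper bound, we also get $T\lesssim t\lesssim\rho^{\ell+1}$.

\medskip
\noindent\textit{Step 4. Spherical particles.}
Now each $\mu_j$ is constant. Given $\mm^*\in\M$, we take $a_j=\Psi(\alpha_j^*)$, so that $A=0$. The maps $m_j=R_jm_j^*\circ R_j^{-1}$ belong to $\M_j(a_j)$ and satisfy $T\lesssim\rho^{\ell+1}$. So \eqref{eq:up} and \eqref{eq:multi} give the upper bound with error $\OO(\rho^{2\ell+3})$.

For the lower bound we keep the $\mm^*$ found at the end of Step 3, and use the configuration $\mm^{\mathbf a}$ with $a_j=\Psi(\alpha_j^*)$. By Proposition~\ref{p:low} it differs by $\OO(\rho^{\ell+1})$ from the one used in Step 3, so we still have $T\lesssim\rho^{\ell+1}$. Since $\widehat E_j(m_j^{\mathbf a})\geq\mu_j(a_j)=\mu_j(n_\infty)$, \eqref{eq:low} and \eqref{eq:multi} give $\min E_\rho\geq E_0+\mathcal W_\rho(\mm^*)-C\rho^{2\ell+3}$.
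\end{proof}

\section{Examples}\label{s:ex}

In this section $\hat\omega_j=B_1$, and the normalization \eqref{eq:normal} is no longer in force. It was not used in Lemmas~\ref{l:exp}--\ref{l:ext} or in Proposition~\ref{p:glue}. We omit the index $j$ when dealing with one particle.

\subsection{Weakly anchored spheres}

\begin{proof}[Proof of Corollary~\ref{c:quad}]
We may assume $n_\infty=e_3$, and we write $x'=\Pi x$. The natural boundary condition for $\widehat E$ is
\begin{align}\label{eq:robin}
\partial_rm=\gamma\langle m,x\rangle\big(x-\langle m,x\rangle m\big)\qquad\text{on }\partial B_1.
\end{align}
Both sides are tangent to $\Sp$ at $m$. So for $m=\Psi(u)$ this condition is equivalent to its projection $\partial_ru=\gamma\langle\Psi(u),x\rangle(x'-\langle\Psi(u),x\rangle u)$, whose right-hand side is an $\OO(\gamma)$-Lipschitz function of $u$ in a small ball of $C^1(\partial B_1)$. The contraction argument of Lemma~\ref{l:ext}, with Neumann data, gives for small $\gamma$ a tame solution $m=\Psi(u)$ with $[u]_1\lesssim|\gamma|$.

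Let $n=m+w$ be any finite energy map with far field $n_\infty$. We integrate by parts as in Lemma~\ref{l:identity} and use \eqref{eq:robin}. This gives
\begin{align*}
\widehat E(n)-\widehat E(m)&=\int_{|x|>1}\big(|\nabla w|^2-|\nabla m|^2|w|^2\big)\,dx\\
&\quad+\gamma\int_{\partial B_1}\big(\langle w,x\rangle^2-\langle m,x\rangle^2|w|^2\big)\,d\mathcal H^2.
\end{align*}
For small $\gamma$, the Hardy and trace inequalities bound this below by $\frac12\int|\nabla w|^2\,dx$. So $m$ is the only minimizer, and the particle is nondegenerate.

The energy is invariant under $m\mapsto-m$, and under $m\mapsto Rm\circ R^{-1}$ for $R\in O(3)$. By uniqueness, $u(-x)=u(x)$, and $u(Rx)=Ru(x)$ whenever $Re_3=e_3$. Each homogeneous term in the expansion of $u$ inherits these symmetries. The first excludes multipoles of odd degree. The second excludes the monopole, and forces the quadrupole to be $q\,x_3x'/|x|^5$ for some $q\in\R$. Thus Theorem~\ref{t:multi} applies with $\ell=2$ and $P(\xi)=q\,\xi_3\xi'/3$. The stated formula follows from
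\begin{align*}
-\partial_3^2(\partial_1^2+\partial_2^2)\frac1{|x|}=\partial_3^4\frac1{|x|}=\frac{9-90\cos^2\theta+105\cos^4\theta}{|x|^5},\qquad\cos\theta=\frac{x_3}{|x|}.
\end{align*}

It remains to compute $q$. Since $v(m)=0$, Lemma~\ref{l:multipole} with $k=1$ gives $[u]_\lambda\lesssim|\gamma|/\lambda$. So $u'=u+\frac\gamma3x_3x'/|x|^5$ satisfies $|\Delta u'|\lesssim|\gamma|^3|x|^{-8}$. Moreover $\|\partial_ru'\|_{C^1(\partial B_1)}\lesssim\gamma^2$. Lemma~\ref{l:poisson} gives $[u']_1\lesssim\gamma^2$, and Lemma~\ref{l:multipole} with $k=2$ gives $|q+\gamma/3|\lesssim\gamma^2$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Let $\operatorname{dist}$ denote the geodesic distance on $\Sp$. If $n$ has finite energy and far field $a$, the Cauchy--Schwarz inequality gives $\int_1^\infty|\partial_rn(r\omega)|^2r^2\,dr\geq\operatorname{dist}^2(n(\omega),a)$ for almost every $\omega\in\Sp$. Equality holds for the geodesic profiles $\exp_a(\xi/|x|)$ with $|\xi|\leq\pi$. So for $\widehat F(n)=\int_{\partial B_1}g(n)\,d\mathcal H^2$ we have
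\begin{align}\label{eq:moreau}
\mu(a)=4\pi\min_{b\in\Sp}\big(\operatorname{dist}^2(a,b)+g(b)\big),
\end{align}
and every minimizer is such a profile.

\medskip
\noindent\textit{(a)} Impose the Dirichlet condition $n=n_0$, with $n_0\in\Sp$ constant. Then $\mu=4\pi\operatorname{dist}^2(\cdot,n_0)$. Let $n_\infty=\exp_{n_0}\xi_0$, with $\theta=|\xi_0|\in(0,\pi)$, lie outside the null set of Theorem~\ref{t:second}. The minimizer is unique, its dipole is zero, and its torque has length $\theta$ and points towards $n_0$. The term of order $\rho^2$ is therefore
\begin{align*}
4\pi\theta^2\rho^2\sum_j\Big(\sum_{i\neq j}\frac1{d_{ij}}\Big)^2.
\end{align*}
For centers equally spaced on a circle, this equals $4\pi\theta^2N\e^2$.

\medskip
\noindent\textit{(b)} Enlarging $\varpi$, we may assume it continuous and strictly increasing near $0$. Choose a smooth function $\psi$ on $[0,\pi]$ which vanishes to infinite order at $0$, is positive elsewhere, is constant near $\pi$, and satisfies
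\begin{align}\label{eq:psi}
\psi\big(\sqrt{\varpi(\rho)}\big)\leq\rho^3\varpi(\rho)/8\qquad\text{for small }\rho.
\end{align}
Define a smooth function $g\geq0$ on $\Sp$ by
\begin{align*}
g(b)=\pi^2-\chi(\theta)\theta^2+\psi(\theta),\qquad\theta=\operatorname{dist}(b,n_\infty).
\end{align*}
By \eqref{eq:moreau}, $\mu(n_\infty)=4\pi^3$ and the constant map is the only minimizer.

Let $\varphi$ be the capacitary potential of $B_1(y_1)\cup B_1(y_2)$, where $d=|y_1-y_2|=2/\rho$. The maximum principle gives $\varphi\leq\frac{d+1}{d+2}(|x-y_1|^{-1}+|x-y_2|^{-1})$. Hence
\begin{align*}
\int|\nabla\varphi|^2\,dx=4\pi\lim_{|x|\to\infty}|x|\varphi\leq8\pi\Big(1-\frac\rho4\Big).
\end{align*}
The competitor $\cos(\theta\varphi)e_3+\sin(\theta\varphi)e_1$, with $\theta\in[0,1]$, shows that
\begin{align}\label{eq:ex}
\min E_\rho\leq E_0+8\pi\big(\psi(\theta)-\rho\theta^2/4\big).
\end{align}
Taking $\theta^2=\varpi(\rho)$ proves (b).

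\medskip
\noindent\textit{(c)} Use the same construction with $\psi(\theta)=\theta^3$. If $s=\operatorname{dist}(a,n_\infty)$, then \eqref{eq:moreau} and the triangle inequality give
\begin{align*}
\mu(a)-\mu(n_\infty)\geq4\pi\min_{\theta\geq0}(\theta^3-2s\theta)\geq-Cs^{3/2}.
\end{align*}
Taking $\theta=\rho/8$ in \eqref{eq:ex} gives $\min E_\rho\leq E_0-\pi\rho^3/64$.

\medskip
\noindent\textit{(d)} For $t$ in a small interval $[0,t_0]$, the map
\begin{align*}
m_t=\cos\big(tx_3/|x|^3\big)e_3+\sin\big(tx_3/|x|^3\big)e_1
\end{align*}
is tame, with $v(m_t)=0$ and $p(m_t)x=tx_3e_1$. Let $g_t$ be its trace on $\partial B_1$. With $\psi$ as in \eqref{eq:psi}, set
\begin{align*}
\widehat F(Rg_t\circ R^{-1})=1+\psi(t)-\int_{|x|>1}|\nabla m_t|^2\,dx,\qquad R\in SO(3),\ t\in[0,t_0],
\end{align*}
and $\widehat F=+\infty$ on all other traces. The range of a trace determines $t$, so $\widehat F$ is well defined. It is nonnegative, rotation invariant, and continuous on its compact domain, hence weakly lower semicontinuous.

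If $w=0$ on $\partial B_1$, then $\int_{|x|>1}|w|^2|x|^{-4}\,dx\leq\int_{|x|>1}|\nabla w|^2\,dx$, by the Cauchy--Schwarz inequality on rays. Since $v(m_t)=0$, Lemma~\ref{l:identity} then shows that $m_t$ minimizes the Dirichlet energy among maps with trace $g_t$ and arbitrary far field. So $\widehat E\geq1+\psi(t)$ on maps with trace $Rg_t\circ R^{-1}$. It follows that $\mu\equiv1$, and that only constant maps are minimizers.

Apply Proposition~\ref{p:glue} to two copies of $m_t$. Here $\kappa\lesssim t\rho$, so $\mathcal R\lesssim t^2\rho^4$. By \eqref{eq:Ibound} and \eqref{eq:Imulti}, $I_{12}=I_{21}=4\pi t^2(\rho/2)^3+\OO(t^2\rho^4)$. Therefore
\begin{align*}
\min E_\rho\leq E_0+2\psi(t)-\pi t^2\rho^3+Ct^2\rho^4.
\end{align*}
Taking $t^2=\varpi(\rho)$ and using \eqref{eq:psi} proves (d).
\end{proof}

\begin{appendices}

\section{Poisson's equation outside a ball}\label{a:poisson}

The two lemmas below are standard. Related estimates appear in the appendices of \cite{ABLV,BLSV}.

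\begin{lem}\label{l:poisson}
Let $|f|\leq A|x|^{-4}$ outside $B_1$. Prescribe on $\partial B_1$ either $u=g$ with $\|g\|_{C^2}\leq A$, or $\partial_ru=g$ with $\|g\|_{C^1}\leq A$. Then $-\Delta u=f$ has a unique solution tending to zero at infinity. It is $C^1$ up to the boundary, and $[u]_1\lesssim A$.
\end{lem}

\begin{proof}
Existence follows from the Lax--Milgram lemma and Hardy's inequality. The function $h=|x|^{-1}-|x|^{-2}/4$ satisfies $-\Delta h=|x|^{-4}/2$, with $h=3/4$ and $\partial_rh=-1/2$ on $\partial B_1$. So it is a barrier for both problems, and the maximum principle gives uniqueness and $|u|\lesssim A/|x|$. The gradient bound follows from interior and boundary $W^{2,4}$ estimates on dyadic annuli.
\end{proof}

\begin{lem}\label{l:multipole}
Let $k\geq0$ be an integer. If $[u]_1\leq A$ and $|\Delta u|\leq A|x|^{-k-7/2}$ outside $B_1$, there is a unique harmonic polynomial $P$ of degree at most $k$ such that
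\begin{align*}
\Big[u-P(\nabla)\frac1{|x|}\Big]_\lambda\leq C_kA\lambda^{-k-1/2}\qquad\forall\lambda\geq1.
\end{align*}
Its coefficients are bounded by $C_kA$.
\end{lem}

\begin{proof}
Let $A=1$, and let constants depend on $k$. The function $(1-\chi(|x|))u$ is the Newtonian potential of a function $f$ with $|f(y)|\lesssim(1+|y|)^{-k-7/2}$. Let $T(x,y)$ be the Taylor polynomial of degree $k$ of $y\mapsto|x-y|^{-1}$ at $y=0$. Then $\frac1{4\pi}\int T(x,y)f(y)\,dy=P(\nabla)|x|^{-1}$ for a polynomial $P$ with bounded coefficients. Since $|x|^{-1}$ is harmonic, we may replace $P$ by its harmonic part.

The difference $|x-y|^{-1}-T(x,y)$ is $\OO(|y|^{k+1}|x|^{-k-2})$ for $|y|\leq|x|/2$, and $\OO(|x-y|^{-1}+|y|^k|x|^{-k-1})$ otherwise. Integrating against $|f|$ gives $\OO(|x|^{-k-3/2})$ for $|x|\geq2$. Interior estimates give the gradient bound. Uniqueness holds because $P\mapsto P(\nabla)|x|^{-1}$ is injective on harmonic polynomials.
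\end{proof}

\section{A Hardy inequality with many poles}\label{a:weights}

We keep the notations of \S~\ref{ss:several}. The second estimate in \eqref{eq:weights} is of the type studied by Maz'ya and Verbitsky \cite{MV}; we give a direct proof.

\begin{lem}
Under assumption \eqref{eq:dilute}, the estimates \eqref{eq:weights} hold with absolute constants.
\end{lem}

\begin{proof}
Let $D_{ik}=1+|y_i-y_k|$ and $\varphi_{ik}=r_i^{-2}(r_i+D_{ik})^{-2}$. Where $r_i\leq r_k$ we have $D_{ik}\leq2r_k$. Hence
\begin{align*}
r_i^{-2}r_k^{-2}\leq9(\varphi_{ik}+\varphi_{ki}),\qquad\int_{\R^3}\varphi_{ik}\,dx\leq\frac{4\pi}{D_{ik}}.
\end{align*}
Since $GH\leq\sum_{i\neq k}r_i^{-2}r_k^{-2}+\sum_ir_i^{-4}\mathbf 1_{r_i\geq1/(2\e)}$, this gives $\int GH\,dx\lesssim N\e$.

The function $\varphi_{ik}$ is radial about $y_i$. By Newton's theorem, and the inequality $s/\max(s,t)\leq(1+s)/(1+t)$ with $t=|z-y_i|$,
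\begin{align*}
\int_{\R^3}\frac{\varphi_{ik}(x)}{|x-z|}\,dx=\int_0^\infty\frac{4\pi s^2\,ds}{(1+s)^2(1+s+D_{ik})^2\max(s,t)}\leq\frac{4\pi}{D_{ik}\,r_i(z)}.
\end{align*}
We have $\sum_kD_{ik}^{-1}\leq1+\e$ and $\sum_ir_i^{-1}\leq1+2\e$. So the Newtonian potential $\Phi>0$ of $H^2$ is bounded by an absolute constant. For smooth compactly supported $w$, expanding $\int|\nabla w-w\nabla\Phi/\Phi|^2\,dx\geq0$ gives
\begin{align*}
\int_{\R^3}|\nabla w|^2\,dx\geq\int_{\R^3}\frac{-\Delta\Phi}\Phi|w|^2\,dx\geq\frac1{\sup\Phi}\int_{\R^3}H^2|w|^2\,dx.
\end{align*}
The general case follows by density.
\end{proof}

\end{appendices}

\end{document}
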